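\documentclass[twocolumn,aps,prb,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pf}{\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$}

\begin{document}
\title{Separation of the topological and real-complex transitions in a non-Hermitian quasi-periodic many-body system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real-complex, topological and many-body localization transitions of half-filled hard-core bosons with asymmetric hopping $Je^{\pm g}$, interaction $U$ and a quasiperiodic potential of amplitude $W$ have been conjectured to coincide in the thermodynamic limit. We study this question rigorously, using a sum rule that links the winding number to the imaginary parts of the eigenenergies. For every $U$, a complex spectrum forces an exponentially large winding number, and the system is topological whenever $W^2+U^2/2<4J^2(e^{2g}-1)$. At $U=0$ the transitions do not coincide. The spectrum becomes real at $W=2Je^g$, but the winding number, integrated over base points, grows at least as $(4Je^g/W)^L$ beyond that point. On rings with a rational approximant this rate is exact, so the topological transition lies at $W=4Je^g$. For every $U$, we also prove that arbitrarily weak Gaussian disorder separates the transition of the averaged winding number from the real-complex transition. For box disorder the two differ by a factor of at least two.
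\end{abstract}

\maketitle

\section{\label{intro}Introduction}
A strong quasiperiodic potential can keep an interacting chain from thermalizing, and it is one of the standard settings for many-body localization (MBL)~\cite{Abanin,Iyer}. Asymmetric hopping competes with localization~\cite{HN}. For one particle the outcome is well understood: delocalization, complex energies and a nonzero spectral winding number appear together~\cite{GK,Gong,Jiang,WWYZ}.

For many particles, Hamazaki, Kawabata and Ueda found a real-complex transition close to the MBL transition of a random chain~\cite{HKU}. Zhai, Yin and Huang treated the quasiperiodic chain and added the many-body winding number~\cite{ZYH}. From rings of at most 16 sites they conjectured that all three transitions merge in the thermodynamic limit.

Later numerical work is divided. Some studies find the topological transition close to the others~\cite{Orito,LiuXu}. Tang \emph{et al.}, whose work is closest to ours, found it at a larger potential in a generalized model with up to 14 sites~\cite{Tang}. Real spectra that are not topologically trivial were also reported for power-law hopping~\cite{Chakrabarty}. In clean chains the winding number is known to be able to diverge with the size~\cite{Zhang}. We know of no proof that orders or separates the transitions at finite density.

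Here we give such proofs. At $U=0$ we locate both transitions and find that they differ by a factor of two. The reason is entropy. In the localized phase each level traces an exponentially small loop as the flux varies, but there are exponentially many levels. For arbitrary $U$ we prove the order of the two transitions, the existence of the complex topological phase, and their strict separation on average once the potential has a random part. For $U\neq0$ and a purely quasiperiodic potential we prove the order only.

Section~\ref{secmodel} fixes the model and the order parameters. Section~\ref{secResult} contains the results and their proofs, and Sec.~\ref{secSum} lists what remains open.

\section{\label{secmodel}Model}
We take $L/2$ hard-core bosons on a ring of even length $L\ge4$, so the dimension is $D=\binom{L}{L/2}$. With a flux $\Phi$, the Hamiltonian of Ref.~\onlinecite{ZYH} is
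\begin{gather}
H(g,\Phi)=V-J(wT+w^{-1}T^\dagger),\quad w=e^{g+i\Phi/L},\label{H}\\
T=\sum_j b_j^\dagger b_{j+1},\quad V=\sum_j(Un_jn_{j+1}+W_jn_j).\nonumber
\end{gather}
Here $J,g>0$, and $U$ and $W_j$ are real.

The quasiperiodic potential is $W_j=W\cos(2\pi\alpha j+\phi)$. On the \emph{incommensurate ring}, $\alpha=(\sqrt5-1)/2$ as in Ref.~\onlinecite{ZYH}. On the \emph{commensurate ring}, $\alpha$ is replaced by reduced fractions $p/L$ tending to it, such as $5/8$, $21/34$, $89/144,\dots$

Let $E_n$ be the eigenenergies. We write $f_{\rm Im}$ for the fraction with $|\im E_n|>C$ at $\Phi=0$. The cutoff $C>0$ is fixed but arbitrary; Ref.~\onlinecite{ZYH} uses $10^{-13}$. The winding number about a real base point $E$ is
\begin{equation}
\omega(E,g)=\int_0^{2\pi}\frac{d\Phi}{2\pi i}\,\partial_\Phi\ln\det[H(g,\Phi)-E].
\end{equation}
A level that equals $E$ for every flux does not wind and is omitted from the determinant. Since $\omega$ depends on $E$, we also use
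\begin{equation}
\Omega(g)=\int_{\mathbb R}\omega(E,g)\,dE,\quad I(g,\Phi)=\sum_n|\im E_n|.
\end{equation}

Brackets $\langle\cdot\rangle$ denote the flux average, and a bar denotes the average over $\phi$ and any disorder. The transition point $W_C^{\rm R}$ is the supremum of the $W$ at which $f_{\rm Im}$ does not tend to zero. The point $W_C^{\rm T}$ is defined in the same way from $\Omega$. We say in each case whether these quantities are averaged, and we also give results for a fixed base point. The letters $c,c',K$ denote positive constants independent of $L$, which may change from line to line.

\section{\label{secResult}Analytical results and discussions}
\subsection{Winding number and complex eigenenergies}
The determinant $P=\det(H-E)$ is a Laurent polynomial in $w$ with exponents between $-D$ and $D$. Conjugation by $\exp(2\pi i\sum_j jn_j/L)$ multiplies $w$ by a primitive $L$th root of unity, and transposition inverts $w$. Hence $P$ is a polynomial in $z+z^{-1}$, where $z=w^L$, of degree at most $D/L$. We can therefore write
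\begin{equation}
P(E,z)=P_0(E)\prod_j(1-zz_j)(1-z_j/z),\label{fact}
\end{equation}
with at most $D/L$ numbers $z_j(E)$, where $|z_j|=e^{-L\gamma_j}$ and $\gamma_j\ge0$.

Put $u(E,g)=\langle\ln|P|\rangle$ and $h(E)=u(E,g)-u(E,0)$. The argument principle and Jensen's formula give
\begin{equation}
\omega=\#\{j:\gamma_j<g\},\quad h(E)=L\int_0^g\omega(E,g')\,dg'.\label{count}
\end{equation}
These are many-body versions of Molinari's formulas for block tridiagonal matrices~\cite{Molinari}. They show that $\omega$ is nondecreasing in $g$ and that $0\le h\le gL\omega\le gD$.

Suppose that $\sum_j|W_j|\le KL$. Since $E$ is an eigenenergy at $g=\gamma_j$ and some flux, $|E|\le KLe^{\gamma_j}$. Thus $e^{L(g-\gamma_j)}\le(KLe^g/|E|)^L$, and
\begin{equation}
\int_{\mathbb R}\sum_j\min\{1,e^{L(g-\gamma_j)}\}\,dE\le KD.\label{tail}
\end{equation}
In particular $\Omega\le KD$.

\begin{theorem}\label{T1}
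(a) For all $U$, $W_j$ and $L$,
\begin{equation}
\pi\langle I\rangle(g)=\int_{\mathbb R}h(E)\,dE=L\int_0^g\Omega(g')\,dg'.\label{sum}
\end{equation}
Consequently
\begin{equation}
\frac{\pi}{gL}\langle I\rangle(g)\le\Omega(g)\le\pi\langle I\rangle(g+1/L).\label{sand}
\end{equation}
(b) If $\sum_j|W_j|\le KL$ and $f_{\rm Im}\ge c$, then $\langle I\rangle\ge c'D$ and $\Omega\ge c'D/L$. The constant $c'$ depends on the potential only through $K$ and $c$.
\end{theorem}

\pf (a) For complex $a$, as $R\to\infty$,
\[
\int_{-R}^R\ln|E-a|\,dE=2R\ln R-2R+\pi|\im a|+o(1).
\]
Apply this to every eigenenergy in $\ln|P|-u(E,0)$. The spectrum at $g=0$ is real and $u(E,0)=\ln|P_0|$, so
\begin{equation}
\pi I(g,\Phi)=\int_{\mathbb R}\sum_j\ln|(1-zz_j)(1-z_j/z)|\,dE.\label{point}
\end{equation}
The integral converges absolutely by the decay of $z_j$ at large $|E|$. Its flux average is Eq.~(\ref{sum}). Equation~(\ref{sand}) follows because $\Omega$ is nonnegative and nondecreasing.

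(b) We must pass from $\Phi=0$ to the flux average. For every complex $\zeta$,
\begin{equation}
\int_0^1\ln_+\frac{|1-\zeta|}{|1-\zeta e^{\pm i\Phi}|}\,\frac{d\Phi}{\Phi}\le K\min\{1,|\zeta|\}.\label{elem}
\end{equation}
Indeed, for $|\zeta|\le1/2$ the logarithm is at most $2|\zeta|\Phi$. Otherwise let $\psi=\arg\zeta\in(-\pi,\pi]$. Since $|1-\zeta|^2=(1-|\zeta|)^2+4|\zeta|\sin^2(\psi/2)$, the ratio is at most $\max\{1,|\sin\frac\psi2/\sin\frac{\psi\pm\Phi}2|\}$. For $|\psi|\ge2$ its logarithm is at most $K\Phi$. For $|\psi|<2$ it is at most $\ln_+|\psi/(\psi\pm\Phi)|$, which contributes at most $\int_0^2\ln|1-s|^{-1}ds/s<\infty$.

Equations~(\ref{tail}), (\ref{point}) and (\ref{elem}) give, for any $m>0$,
\[
2\pi e^m\langle I\rangle\ge\int_{e^{-m}}^1I(g,\Phi)\frac{d\Phi}\Phi\ge mI(g,0)-KD.
\]
Now $I(g,0)\ge cCD$. Choose $m=(K+1)/(cC)$ and use Eq.~(\ref{sand}).\epf

Thus $W_C^{\rm T}\ge W_C^{\rm R}$ for every $U$. Moreover, the two points can coincide only if the growth rate of $\Omega$ jumps there from its maximum $\ln2$ to a nonpositive value.

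\subsection{Real-complex transition of eigenenergies}
We first show that the complex topological phase exists at finite interaction. Assume that $L^{-1}\sum_jW_j\to0$, that $L^{-1}\sum_jW_j^2\to v$, and that $L^{-1}\sum_j|W_j|^k$ is bounded for each $k$. Both quasiperiodic rings have $v=W^2/2$. Define
\begin{gather}
E_c=\frac{UL}4+\frac12\sum_jW_j,\nonumber\\
\kappa=\frac12\ln\frac{4J^2e^{2g}}{4J^2+2v+U^2/2}.
\end{gather}

\begin{theorem}\label{T2}
If $\kappa>0$, then for large $L$ one has $\omega(E)\ge\kappa D/(4gL)$ on a set of base points of length at least $c\sqrt L$, all within $K\sqrt L$ of $E_c$. For almost every $g$ with $\kappa>0$, also $\liminf_Lf_{\rm Im}>0$.
\end{theorem}

\pf \emph{Step 1: Gaussian limits.} We need a fixed-filling form of the central limit theorem for spin chains~\cite{HMH}. With $Z_j=2n_j-1$, we have $H(0,\Phi)-E_c=\sum_jH_j$, where $\theta=\Phi/L$ and
\[
H_j=-J(e^{i\theta}b_j^\dagger b_{j+1}+{\rm H.c.})+\tfrac12W_jZ_j+\tfrac14UZ_jZ_{j+1}.
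\]
At half filling, the normalized trace of a product of $q$ distinct $Z_j$ depends only on $q$. It vanishes for odd $q$ and has modulus $\binom{L/2}{q/2}/\binom Lq=O(L^{-q/2})$ for even $q$.

Expand the $k$th moment and group the factors into clusters connected through shared sites. Expand the diagonal part of each cluster in products of $Z_j$, and sum over positions. A cluster with two or more factors contributes $O(L)$, and only $O(\sqrt L)$ apart from its identity component. An isolated factor contributes $O(1)$ through $Z_jZ_{j+1}$. Through $W_jZ_j$ it contributes $o(\sqrt L)$, because $\sum_jW_j=o(L)$.

At order $L^{k/2}$ only the pairings survive. Hence the distribution of $(E_n-E_c)/\sqrt L$ at $g=0$ converges in moments, uniformly in $\theta$, to that of $\sigma\xi_1$. Here $\xi_1$ is a standard real Gaussian and
\[
\sigma^2=J^2/2+v/4+U^2/16.
\]

The operator $T$ is normal, as the Jordan-Wigner transformation shows. Let $t_n$ be its eigenvalues. Applying the same limit to $e^{i\theta}T+{\rm H.c.}$ for all $\theta$ shows that $t_n/\sqrt L$ is asymptotically distributed as $\xi_2/2$, with $\xi_2$ a standard complex Gaussian.

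\emph{Step 2: subharmonicity.} We adapt Herman's argument~\cite{Herman}, letting the base point move with the flux. For $r>0$ and real $\beta$, consider the polynomial
\begin{multline*}
F(s)=\det[-JT+s(V-E_c)-Js^2T^\dagger\\
-re^{-g+i\beta}-re^{g-i\beta}s^2].
\end{multline*}
At $s=e^{-g-i\theta}$ it equals $s^D\det[H(g,L\theta)-E]$ with $E=E_c+2r\cos(\theta+\beta)$. The mean of $\ln|F|$ over $\theta$ is at least $\ln|F(0)|$. Average also over $\beta$, and put $E_\beta=E_c+2r\cos\beta$. This gives
\[
\int_0^{2\pi}\frac{d\beta}{2\pi}\,u(E_\beta,g)\ge\sum_n\ln\max\{r,Je^g|t_n|\}.
\]
For real $x$, the mean of $\ln|x-2r\cos\beta|$ is at most $\ln\max\{r,|x|\}$. This bounds the mean of $u(E_\beta,0)$ from above. With $r=a\sqrt L$, Step 1 yields
\begin{multline*}
\liminf_L\frac1D\int_0^{2\pi}\frac{d\beta}{2\pi}\,h(E_\beta)\\
\ge\mathbb E\ln\max\{a,Je^g|\xi_2|/2\}-\mathbb E\ln\max\{a,\sigma|\xi_1|\}.
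\end{multline*}
Since $\mathbb E\ln|\xi_2|-\mathbb E\ln|\xi_1|=\frac12\ln2$, the right side tends to $\kappa$ as $a\to0$. Fix $a$ so that it exceeds $\kappa/2$.

Because $h\le gD$, we have $h(E_\beta)\ge\kappa D/4$ for a fraction at least $\kappa/(4g)$ of the angles $\beta$. The corresponding $E_\beta$ fill a length at least $cr$. As $h\le gL\omega$, the first claim follows. Equation~(\ref{sum}) also gives $\langle I\rangle\ge cD\sqrt L$.

\emph{Step 3: zero flux.} Insert the inequality
\[
\bigl|\ln|1-\zeta|-\ln_+|\zeta|\bigr|\le-\ln(1-e^{-|\ln|\zeta||})
\]
in Eq.~(\ref{point}) and integrate over $0<g<g_1$. The $j$th term gives at most $KL^{-1}\min\{1,e^{L(g_1-\gamma_j)}\}$. By Eq.~(\ref{tail}),
\[
\int_0^{g_1}|I(g,0)-\langle I\rangle(g)|\,dg\le KD/L.
\]
After division by $D\sqrt L$ this is summable in $L$. So for almost every $g$ with $\kappa>0$, we have $I(g,0)\ge2cD\sqrt L$ for large $L$. Schur's inequality gives
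\[
\sum_n(\im E_n)^2\le\Tr[(H-H^\dagger)/2i]^2\le KDL.
\]
By the Cauchy-Schwarz inequality, a fraction at least $c^2/K$ of the levels has $|\im E_n|>c\sqrt L$.\epf

The order $D/L$ is the largest that $\omega$ can have. For the quasiperiodic potential, $\kappa>0$ reads
\begin{equation}
W^2+U^2/2<4J^2(e^{2g}-1).\label{region}
\end{equation}
For the parameters $J=1$, $U=2$, $g=0.5$ of Ref.~\onlinecite{ZYH}, this covers $W\le2.2$.

At $U=0$ the transition can be located exactly. The single-particle threshold $2Je^g$ is known~\cite{Jiang,WWYZ}. The many-body statement needs control of \emph{every} orbital, since one complex pair would make about half of the $E_n$ complex.

\begin{theorem}\label{T3}
Let $U=0$. On both rings, and uniformly in $\phi$, $f_{\rm Im}\to1$ if $W<2Je^g$. If $W>2Je^g$, then $\max_n|\im E_n|\le e^{-c\sqrt L}$ for large $L$, so that $f_{\rm Im}=0$.
\end{theorem}

\pf By the Jordan-Wigner transformation, the eigenenergies are $E_A=\sum_{k\in A}\varepsilon_k$, where $A$ runs over the sets of $L/2$ orbitals. Expanding the single-particle determinant shows that the $\varepsilon_k$ solve
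\begin{equation}
\Delta(\varepsilon)=y,\qquad y=\pm(z+z^{-1}).\label{disc}
\end{equation}
Here $J^L\Delta$ is the characteristic polynomial of the Hermitian single-particle ring at $z=i$. The $\varepsilon_k$ are bounded, and their sum is real.

We use two published results. First, the zeros of $\Delta$ are asymptotically distributed, uniformly in $\phi$, according to the density of states $dN$ of the Aubry-Andr\'e chain. This measure has no atoms, and $\lambda(\varepsilon)=\int\ln|(\varepsilon-x)/J|\,dN(x)$ is the Lyapunov exponent~\cite{AS}. Second, $\lambda$ is continuous and equals $\max\{0,\lambda_0\}$ on the support of $dN$, where $\lambda_0=\ln(W/2J)$~\cite{BJ}. We also use Herman's bound
\begin{equation}
\overline{\ln|\Delta(\varepsilon)|}\ge L\lambda_0.\label{herm}
\end{equation}
It holds because the top coefficient of $\Delta$ in $e^{i\phi}$ has modulus $e^{L\lambda_0}$, and it implies $\lambda\ge\lambda_0$.

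As in Ref.~\onlinecite{GK}, $L^{-1}\ln|\Delta-y|\to\max\{\lambda,g\}$ almost everywhere in the plane. The distribution of the $\varepsilon_k$ therefore converges to
\begin{equation}
(2\pi)^{-1}\nabla^2\max\{\lambda,g\},\label{limit}
\end{equation}
uniformly in $\phi$ and $\Phi$.

Let $W<2Je^g$. Then $\max\{\lambda,g\}$ is constant near the support of $dN$ and unbounded at infinity, so it is not harmonic in the upper half-plane. Hence $\sum_k(\im\varepsilon_k)^2\ge cL$. The central limit theorem for sampling without replacement~\cite{ER} applies to this bounded population. It makes $\im E_A$ asymptotically Gaussian with variance of order $L$, so $f_{\rm Im}\to1$.

Let $W>2Je^g$, and let $n(x,\phi)$ count the zeros of $\Delta$ below $x$. We claim that
\begin{equation}
|n(x,\phi)-\overline{n}(x)|\le K\sqrt L.\label{discr}
\end{equation}
Let $m(\vartheta)$ count the levels below $x$ of an open chain of $\ell=\lfloor\sqrt L\rfloor$ sites with phase $\vartheta$. Cutting the ring into such chains is a perturbation of rank $O(\sqrt L)$. Averaging over the $\ell$ offsets of the cuts gives
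\[
n(x,\phi)=\frac1\ell\sum_{j=1}^Lm(\phi+2\pi\alpha j)+O(\sqrt L).
\]
The determinant of the open chain is a trigonometric polynomial of degree $\ell$ in $\vartheta$. The function $m$ changes only at its zeros, on each side by at most their order. So $m$ has variation at most $4\ell$. On both rings the points $\alpha j$ mod 1 have discrepancy $O(\ln L/L)$. Koksma's inequality~\cite{KN} now gives Eq.~(\ref{discr}).

Integrate $\ln|\varepsilon-x|$ by parts against $n-\overline n$, and use Eq.~(\ref{herm}). For bounded nonreal $\varepsilon$,
\[
\ln|\Delta(\varepsilon)|\ge L\lambda_0-K\sqrt L\,\ln(K/|\im\varepsilon|).
\]
At a root of Eq.~(\ref{disc}) the left side is at most $gL+\ln2$. Since $\lambda_0>g$, every root has $|\im\varepsilon_k|\le Ke^{-c\sqrt L}$.\epf

\subsection{Topological phase transition}
We now enter the real phase of Theorem~\ref{T3}. On the commensurate ring, call $\phi$ \emph{generic} if $|\sin L\phi|\ge L^{-2}$. By the Borel-Cantelli lemma, almost every $\phi$ is generic for all large $L$.

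\begin{theorem}\label{T4}
Let $U=0$ and $W>2Je^g$.

(a) On both rings, uniformly in $\phi$,
\begin{equation}
\Omega\ge(4Je^g/W)^L\,e^{o(L)}.\label{main}
\end{equation}

(b) On the commensurate ring at generic phases, Eq.~(\ref{main}) is an equality, and the spectrum at $\Phi=0$ is exactly real for large $L$.

(c) On the commensurate ring, fix any real base point $E_B$, for example $E_B=0$. The average of $\omega(E_B)$ over generic phases equals $(4Je^g/W)^Le^{o(L)}$. If $W>4Je^g$, then for almost every $\phi$, $\omega(E_B)=0$ for all large $L$.
\end{theorem}

\pf (a) Given $\delta>0$, choose a disk $B$ centered on the support of $dN$, such that $\lambda\le\lambda_0+\delta$ on the disk of twice the radius. Logarithmic potentials are upper semicontinuous under weak convergence. So $|\Delta|\le e^{(\lambda_0+2\delta)L}$ on the larger disk for large $L$, and $|\Delta'|\le Ke^{(\lambda_0+2\delta)L}$ on $B$.

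The measure (\ref{limit}) now equals $dN$, so $B$ contains a root $\varepsilon_k$. Since $\Delta$ is real on the real axis,
\[
2\sinh(gL)|\sin\Phi|=|\im\Delta(\varepsilon_k)|\le|\im\varepsilon_k|\sup_B|\Delta'|.
\]
The imaginary parts of the roots sum to zero, so some $\im\varepsilon_l$ has the opposite sign. Pair each set $A$ that contains $k$ but not $l$ with the set in which $k$ and $l$ are exchanged. This gives
\[
I\ge\binom{L-2}{L/2-1}|\im(\varepsilon_k-\varepsilon_l)|\ge\frac D4|\im\varepsilon_k|.
\]
Thus $\langle I\rangle\ge cDe^{(g-\lambda_0-2\delta)L}$. Since $2e^{g-\lambda_0}=4Je^g/W$ and $\delta$ is arbitrary, Eq.~(\ref{sand}) proves (a).

(b) On the commensurate ring, $\Delta$ has degree $L$ in $e^{\pm i\phi}$ and period $2\pi/L$ in $\phi$. This gives Chambers' relation~\cite{Chambers}
\[
\Delta(\varepsilon)=2e^{\lambda_0L}[X(\varepsilon)\pm\cos L\phi],
\]
with a real polynomial $X$ independent of $\phi$. Equation~(\ref{disc}) becomes $X(\varepsilon)=x$. As $\Phi$ varies, $x$ runs once counterclockwise around an ellipse with center $\mp\cos L\phi$. Its major semiaxis lies along the real axis and has length
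\[
\rho=e^{-\lambda_0L}\cosh gL.
\]

For $-1\le x\le1$, the roots of $X-x$ are the levels of a Hermitian ring and are real. So all critical points of $X$ are real. No critical value lies in $(-1,1)$, since a small real change of $x$ would turn a multiple root into nonreal roots. The roots are therefore analytic functions $\varepsilon_k(x)$ in the disk $|x|<1$. We label them in increasing order for real $x$.

Each $x$ in the disk equals $\mp\cos L\phi$ for a complex $\phi$ with $|\im\phi|<1/L$. Hence $|\varepsilon_k(x)|\le2J+2W$. For generic $\phi$ and large $L$, the ellipse lies in the disk at distance at least $L^{-4}/4$ from its boundary. At $\Phi=0$ the point $x$ is real, and so are all levels. For other fluxes, Cauchy's estimate gives $|\im\varepsilon_k|\le KL^4\rho$. The same holds at $g+1/L$, and Eq.~(\ref{sand}) yields $\Omega\le KDL^5\rho$.

(c) The many-body determinant is
\[
Q(x)=\prod_A[E_A(x)-E_B],
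\]
with identically vanishing factors omitted. It is a polynomial of degree at most $D/L$ that does not depend on $\phi$. The winding number counts its zeros inside the ellipse.

A given zero is enclosed for a fraction at most $KL^2\rho$ of the generic phases. So the average of $\omega$ is at most $KDL\rho$. For $W>4Je^g$ this is summable, and the last claim follows from the Borel-Cantelli lemma.

Conversely, a real zero in a fixed interval $(-x_0,x_0)$ with $x_0<1$ is enclosed for a fraction at least $c\rho$ of the phases, all of them generic for large $L$. It remains to find $2^{L-o(L)}$ such zeros, counted with multiplicity.

We use the theorem of Avron, van Mouche and Simon~\cite{AvMS} in its Aubry-dual form. For $W>2J$, the set of real $\varepsilon$ with $|X(\varepsilon)|\le1-e^{-\lambda_0L}$ has length $2W-4J$. Put $b=(W-2J)/2$, $x_0=\cos(b/W)$, and
\[
a_k=\varepsilon_k(-x_0),\qquad d_k=\varepsilon_k(x_0)-a_k.
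\]
Hermitian levels obey $|\partial_\phi\varepsilon_k|\le W$. Shortening $[-1,1]$ to $[-x_0,x_0]$ therefore removes a length at most $2b/L$ from the range of each level. Hence
\[
|d_k|\le\pi W/L,\qquad\sum_k|d_k|\ge2b.
\]
So at least $cL$ levels have $|d_k|\ge b/L$. The signs of the $d_k$ alternate, like those of $X'$. Also $\sum_ka_k=\sum_kd_k=0$, because $\sum_jW_j=0$.

Let $s_k=1$ for $k\in A$ and $s_k=-1$ otherwise. Then $E_A(-x_0)=a_A$ and $E_A(x_0)=a_A+d_A$, where
\[
a_A=\tfrac12\sum_ks_ka_k,\qquad d_A=\tfrac12\sum_ks_kd_k.
\]
Fix a small $\tau>0$, and divide the levels into three groups.

\emph{Tuning pairs.} Choose $\lfloor L^{2/3}\rfloor$ disjoint pairs with $\tau'\le a_l-a_k\le b\tau/8$, where $\tau'>0$ is independent of $L$. They exist because the distribution of the $a_k$ tends to $dN$, which has no atoms. One level of each pair will be occupied. These pairs contribute $O(L^{-1/3})$ to $d_A$.

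\emph{Bias pairs.} Choose $\lfloor\tau L\rfloor$ further disjoint pairs $(k,k+1)$ with $|d_k|\ge b/L$. In each, occupy only the level with positive $d$. They contribute at least $b\tau/2-o(1)$ to $d_A$. They contribute $O(1)$ to $a_A$, since the $a_k$ are ordered and bounded.

\emph{Remaining levels.} Occupy half of them in any way. By Chebyshev's inequality, at least half of the choices contribute $O(\sqrt L)$ to $a_A$ and $O(L^{-1/2})$ to $d_A$. There are $2^{(1-2\tau)L-o(L)}$ such choices.

For each such choice and large $L$, $d_A\ge b\tau/4$ however the tuning pairs are filled. Switch these pairs one at a time from the lower to the upper level. Then $a_A$ rises from below $-\tau'L^{2/3}/3$ to above $\tau'L^{2/3}/3$, in steps of at most $b\tau/8$. At some step,
\[
a_A<E_B<a_A+d_A,
\]
so $E_A-E_B$ has a zero in $(-x_0,x_0)$. Different choices give different factors of $Q$. Letting $\tau\to0$ completes the proof.\epf

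At $U=0$, for almost every phase on the commensurate ring, we have obtained
\begin{equation}
W_C^{\rm R}=2Je^g,\qquad W_C^{\rm T}=4Je^g.
\end{equation}
On the incommensurate ring, $W_C^{\rm R}$ is the same and $W_C^{\rm T}\ge4Je^g$ for every phase. The factor two is the number of states per site, $\lim_LD^{1/L}$, which explains why no such splitting occurs for one particle.

The orbitals localize at $2Je^g$~\cite{Jiang}, so the window between the two transitions is localized, real and topological. The failure of the threefold coincidence does not depend on how MBL is diagnosed, since the other two transitions already differ.

\subsection{Separation of the transitions at finite interaction}
For $U\ne0$ we cannot locate $W_C^{\rm R}$. With a random part in the potential, we can still exclude the jump that a coincidence would require. We consider two ensembles:

(i) $W_j=W\cos(2\pi\alpha j+\phi)+\eta\chi_j$, with independent standard Gaussians $\chi_j$ and any fixed $\eta>0$;

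(ii) independent $W_j$ uniform on $[-W,W]$, the model of Ref.~\onlinecite{HKU}.

\begin{theorem}\label{T5}
Let $U$ and $g>0$ be arbitrary, and suppose that $\limsup_L\overline{f_{\rm Im}}>0$ at amplitude $W$. Then at every amplitude $W'>W$,
\[
\limsup_L\frac{\ln\overline\Omega}{L}\ge
\begin{cases}\ln2-(W'-W)^2/(4\eta^2)&\text{in (i)},\\ \ln(2W/W')&\text{in (ii)}.\end{cases}
\]
The same bounds hold for $\overline\omega(E_B)$ at the center of the spectrum, $E_B=UL/4$.
\end{theorem}

\pf Fix $\delta>0$, and take sizes along which $\overline{f_{\rm Im}}$ stays bounded away from zero. For suitable $c$ and $K$, the event
\[
f_{\rm Im}\ge c,\quad\sum_jW_j^4\le KL,\quad\Bigl|\sum_jW_j\Bigr|\le\delta L
\]
has probability bounded away from zero. On this event, Theorem~\ref{T1} gives $\int h\,dE\ge c'D$.

We show that this integral comes from the center of the spectrum. Put $x=E-E_c$ and $x_n=E_n-E_c$. For $k\le3$, the trace $\sum_nx_n^k$ has degree less than $L$ in $w^{\pm1}$, so it does not depend on $z$. In the difference that defines $h$, we may thus replace $\ln|x-x_n|$ by $R(x_n/x)$, where
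\[
R(\zeta)=\ln|1-\zeta|+\operatorname{Re}(\zeta+\zeta^2/2+\zeta^3/3).
\]
This function is $O(|\zeta|^4)$ apart from an integrable singularity at $\zeta=1$. Therefore
\[
\int_{|x|>\delta L}|R(x_n/x)|\,dx\le K|x_n|^4/(\delta L)^3.
\]
Weyl's inequality and the cluster count in the proof of Theorem~\ref{T2} give
\[
\sum_n|x_n|^4\le\Tr[(H-E_c)^\dagger(H-E_c)]^2\le KDL^2.
\]
So the region $|x|>\delta L$ contributes only $O(D/L)$ to $\int h\,dE$.

Since $h\le gL\omega\le gD$, it follows that $\omega(E)\ge cD/L^2$ on a subset of $|E-E_B|\le2\delta L$ of length at least $c$. Adding a constant $s$ to all $W_j$ shifts the spectrum by $sL/2$ and leaves $\Omega$ unchanged. By Fubini's theorem there is a nonrandom $s=s_L$, with $|s|\le4\delta$, such that the shifted potential satisfies
\begin{equation}
\omega(E_B)\ge cD/L^2,\qquad\Omega\ge cD/L\label{event}
\end{equation}
with probability at least $c/L$. We now bound the probability of this set of potentials in the unshifted ensemble of amplitude $W'$.

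In case (ii), take $4\delta\le W'-W$. The shifted box then lies inside $[-W',W']^L$, so the probability is at least $(W/W')^Lc/L$.

In case (i), condition on $\phi$ and consider the logarithm of the ratio of the new density to the shifted one. In the shifted ensemble it is Gaussian, with variance $O(L)$ and mean $-\mu L+o(L)$ uniformly in $\phi$, where
\[
\mu=\frac{(W'-W)^2}{4\eta^2}+\frac{s^2}{2\eta^2}.
\]
It deviates from its mean by more than $L^{2/3}$ with probability $o(1/L)$. So the event (\ref{event}) has probability at least $e^{-\mu L-o(L)}$ at amplitude $W'$.

Finally, $\omega\ge0$ for every potential, so the other samples cannot cancel this contribution. Let $\delta\to0$.\epf

For the averaged quantities and every $U$, this gives
\begin{align}
W_C^{\rm T}&\ge W_C^{\rm R}+2\eta\sqrt{\ln2}&&\text{in (i)},\\
W_C^{\rm T}&\ge2W_C^{\rm R}&&\text{in (ii)}.
\end{align}
Neither ensemble can therefore have a common transition at a finite nonzero amplitude. No assumption about MBL enters. The bounds come from rare samples, so they concern the averaged winding number and say nothing about a typical sample.

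\section{\label{secSum}Summary}
We have related the many-body winding number to the imaginary parts of the eigenenergies by an exact sum rule. For every interaction, the topological phase extends at least as far as the complex phase, and it contains the region (\ref{region}).

The coincidence conjectured in Ref.~\onlinecite{ZYH} is not a general property of the model. At $U=0$, winding survives to at least twice the real-complex threshold, and to exactly twice on the commensurate ring. For every $U$, Gaussian disorder of any strength separates the averaged transitions.

Three questions remain open. The first is whether $W_C^{\rm T}>W_C^{\rm R}$ for $U\ne0$ without disorder, which includes the case $U=2$ simulated in Ref.~\onlinecite{ZYH}. By Theorem~\ref{T1}, it would suffice to show that the growth rate of $\Omega$ is continuous in $W$. The second is whether Theorem~\ref{T5} has a counterpart for typical samples. The third is whether Eq.~(\ref{main}) is also an equality on the incommensurate ring.

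\begin{thebibliography}{99}
\bibitem{Abanin} D. A. Abanin, E. Altman, I. Bloch, and M. Serbyn, Rev. Mod. Phys. \textbf{91}, 021001 (2019).
\bibitem{Iyer} S. Iyer, V. Oganesyan, G. Refael, and D. A. Huse, Phys. Rev. B \textbf{87}, 134202 (2013).
\bibitem{HN} N. Hatano and D. R. Nelson, Phys. Rev. Lett. \textbf{77}, 570 (1996).
\bibitem{GK} I. Ya. Goldsheid and B. A. Khoruzhenko, Phys. Rev. Lett. \textbf{80}, 2897 (1998).
\bibitem{Gong} Z. Gong, Y. Ashida, K. Kawabata, K. Takasan, S. Higashikawa, and M. Ueda, Phys. Rev. X \textbf{8}, 031079 (2018).
\bibitem{Jiang} H. Jiang, L.-J. Lang, C. Yang, S.-L. Zhu, and S. Chen, Phys. Rev. B \textbf{100}, 054301 (2019).
\bibitem{WWYZ} X. Wang, Z. Wang, J. You, and Q. Zhou, arXiv:2304.02486.
\bibitem{HKU} R. Hamazaki, K. Kawabata, and M. Ueda, Phys. Rev. Lett. \textbf{123}, 090603 (2019).
\bibitem{ZYH} L.-J. Zhai, S. Yin, and G.-Y. Huang, Phys. Rev. B \textbf{102}, 064206 (2020), arXiv:2007.03837.
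\bibitem{Orito} T. Orito and K.-I. Imura, arXiv:2212.01001.
\bibitem{LiuXu} J. Liu and Z. Xu, arXiv:2305.13636.
\bibitem{Tang} L.-Z. Tang, G.-Q. Zhang, L.-F. Zhang, and D.-W. Zhang, arXiv:2101.05505.
\bibitem{Chakrabarty} A. Chakrabarty, S. Banerjee, T. Mishra, and S. Datta, arXiv:2508.14724.
\bibitem{Zhang} S.-B. Zhang, M. M. Denner, T. Bzdu\v{s}ek, M. A. Sentef, and T. Neupert, arXiv:2201.12653.
\bibitem{Molinari} L. G. Molinari, arXiv:math-ph/0210042; arXiv:0808.1241.
\bibitem{HMH} M. Hartmann, G. Mahler, and O. Hess, Lett. Math. Phys. \textbf{68}, 103 (2004).
\bibitem{Herman} M. R. Herman, Comment. Math. Helv. \textbf{58}, 453 (1983).
\bibitem{AS} J. Avron and B. Simon, Duke Math. J. \textbf{50}, 369 (1983).
\bibitem{BJ} J. Bourgain and S. Jitomirskaya, J. Stat. Phys. \textbf{108}, 1203 (2002).
\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, Publ. Math. Inst. Hung. Acad. Sci. \textbf{4}, 49 (1959).
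\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences} (Wiley, New York, 1974), Chap. 2.
\bibitem{Chambers} W. G. Chambers, Phys. Rev. \textbf{140}, A135 (1965).
\bibitem{AvMS} J. Avron, P. H. M. van Mouche, and B. Simon, Commun. Math. Phys. \textbf{132}, 103 (1990).
\end{thebibliography}

\end{document}
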